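\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Hk}{\mathcal{H}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\bf Finite Wave Packet Amplitudes and Their Sum in $2D$ String Theory}

\vspace{24pt}
\underline{ABSTRACT}
\end{center}

Natsuume proposed wave packets as a cure for the zero mode divergence of $2D$ string theory in the linear dilaton background, and argued that the cure fails from six external legs on. We show that the sphere amplitude for $N$ incoming packets to reflect into one outgoing packet converges absolutely for every $N$. It is an integral over closed planar polygons. The sum over $N$ also converges, for packets of any size, and we find it in closed form. The summed scattering conserves energy if and only if a Hankel transform of the incoming wave is monotone. When the Liouville wall is itself sent in as a packet, the sum gives the tree-level $c=1$ amplitudes at real energies, with no analytic continuation. For every nonzero localized packet, on the other hand, the reflected wave grows doubly exponentially at late times.

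\section{Introduction}

This paper studies the tree-level scattering of an arbitrary number of tachyon wave packets in $2D$ string theory. The background is flat spacetime with a linear dilaton \cite{myers} and no tachyon condensate. We set $\alpha'=1$ and write
\begin{equation}
u=t-\phi,\qquad v=t+\phi,\qquad e^{\Phi}=e^{2\phi}=e^{v-u}.
\end{equation}
The tachyon is $e^{\Phi}$ times a massless field $S$. A wave coming in from the weakly coupled region is a function of $u$, and a wave returning there is a function of $v$.

On the sphere with $M$ vertex operators, the zero mode integral contains the factor $e^{(M-2)(v-u)}$ and diverges for plane waves. Following a suggestion of Polchinski, Natsuume \cite{natsuume} replaced the plane waves by rapidly falling packets. His main result expresses the amplitude as the formal shifted Virasoro-Shapiro amplitude smeared against the packets, on the condition that the integral is finite. He found finite amplitudes up to five legs and checked unitarity at the tachyon pole for four. He then exhibited a divergent six-point diagram in a cubic toy model, and concluded that the string amplitudes should diverge as well.

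Several lines of work bear on this problem. The formal plane wave amplitudes with one leg of opposite chirality were evaluated at complex momenta in \cite{polyakov,dfk}. Natsuume and Polchinski \cite{np} obtained the $2\to1$ and $3\to1$ scattering of packets from the matrix model. Polchinski \cite{pol94} related the higher bulk processes to conserved charges of the matrix model; see also \cite{dmw,kms}. For a lightlike dilaton, finite packet amplitudes were obtained in \cite{dst} by modifying the dilaton far from the collision.

In the presence of a Liouville wall, the tree amplitudes at real energies are known from the matrix model \cite{pol91,mp}, and a matrix integral description has been given recently \cite{cer}. On the world-sheet they were inferred in \cite{dfk} from the resonant amplitudes, by assuming polynomial dependence on the momenta. They have been checked numerically up to six legs \cite{bry,cwyz}.

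We work with the free world-sheet theory alone and obtain the following results.
\begin{enumerate}
\item The $N\to1$ packet amplitude converges absolutely for all $N$, with no cutoff and no continuation. It is given by (\ref{polygon}) and (\ref{main}).
\item The series over $N$ for the reflected wave is an entire function of $e^{v}$, with sum (\ref{sum}).
\item For smooth packets, energy is conserved exactly when a Hankel transform $y$ of the packet is nonincreasing. Where $y$ is strictly decreasing, the scattering is invertible and preserves the symplectic form.
\item For every nonzero localized packet the sum grows doubly exponentially, at the rate (\ref{growth}).
\end{enumerate}
The first result removes both the finiteness condition and the restriction to five legs in \cite{natsuume} for these processes. The value of each amplitude is the one that \cite{dfk,pol94} would suggest. What is new, as far as we know, is its convergent world-sheet derivation together with results 2--4. As an application we derive the known $c=1$ amplitudes from convergent integrals.

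Section 2 returns to the toy model and explains why finiteness should be expected. Section 3 contains the string calculation. In Section 4 we sum the amplitudes, examine unitarity and construct the wall. Section 5 describes the divergence that remains.

\section{Retarded Toy Model Calculation}

By a {\it packet} we mean a real, bounded, continuous function $f(u)$ with $\int du\,e^{-u}|f|<\infty$. We call it {\it localized} if also $f\to0$ as $u\to+\infty$. Gaussians are localized packets, and so is any continuous profile that falls faster than exponentials. As in \cite{np}, packets are classical profiles containing both signs of the frequency. This cannot be avoided: a nonzero function falling faster than exponentials has an entire Fourier transform, which cannot vanish on a half-line.

It is convenient to put
\begin{equation}
x=e^{-u},\qquad \xi=e^{v},\qquad F(x)=f(-\ln x).
\end{equation}
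Then $F$ is bounded and integrable on $(0,\infty)$. The norms $\|F\|_1$ and $\|F\|_2$ refer to the measure $dx$.

After a rescaling of the field, the toy model of \cite{natsuume} has the equation of motion $\partial_u\partial_vS=-\frac12e^{v-u}S^2$. The solution with incoming wave $f$ satisfies
\begin{equation}
S(x,\xi)=F(x)-\frac12\int_x^\infty dx'\int_0^{\xi}d\xi'\,S(x',\xi')^2 .
\end{equation}
Expanding in powers of $F$, we have $S=\sum_{N\ge1}\xi^{N-1}S_N(x)$ with $S_1=F$ and
\begin{equation}
S_N(x)=-\frac{1}{2(N-1)}\int_x^\infty dx'\sum_{j=1}^{N-1}S_j(x')S_{N-j}(x').
\label{rec}
\end{equation}
This is the sum of the retarded tree diagrams with $N$ incoming legs. The reflected wave of order $N\geq 2$ is the value at $u=+\infty$, namely $R_N=\xi^{N-1}S_N(0)$.

Suppose that $|F|\le B(1+x)^{-2}$, as holds for the rapidly falling packets. Then
\begin{equation}
|S_N(x)|\le B\,(B/6)^{N-1}(1+x)^{-N-1}.
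\end{equation}
Indeed, by induction each of the $N-1$ products in (\ref{rec}) is at most $B^2(B/6)^{N-2}(1+x')^{-N-2}$, and the integral supplies a factor $1/(N+1)\le1/3$.

The estimate holds with absolute values inside every integral. Hence every retarded diagram is finite, including the six-point diagram with a vertex to which no packet is attached. The reason is causality. Such a vertex lies after the incoming packets and before the point of observation, and this keeps it out of the strongly coupled region.

We record two terms for later use. The first is
\begin{equation}
R_2=-\frac{\xi}{2}\int dx\,F^2 .
\label{toy2}
\end{equation}
For the second, let $f=f_1+f_2$ with the support of $f_2$ later than that of $f_1$. The part of $R_3$ of order $f_1^2f_2$ is the tachyon exchange
\begin{equation}
\frac{\xi^2}{4}\int dx\,F_2\int dx\,F_1^2 .
\label{toy3}
\end{equation}

\section{String Calculation}

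Take $N\ge2$ incoming vertex operators $e^{v-u}f_i(u)$ and one outgoing operator $e^{v-u}h(v)$. Of $h$ we require only that
\begin{equation}
H_N=\int dv\,e^{(N-1)v}h(v)
\end{equation}
converge absolutely. The $1\to N$ amplitudes follow by the time reversal $u\leftrightarrow-v$.

The only nonzero contraction is $\langle u(z)v(z')\rangle=\ln|z-z'|^2$. Decompose the packets as
\begin{equation}
f(u)=\int\frac{dm}{2\pi i}\,\hat f(m)\,e^{(1-m)u},\qquad
\hat f(m)=\int du\,f(u)\,e^{(m-1)u},
\end{equation}
where real frequencies correspond to ${\rm Re}\,m=1$. We fix $z_1=0$ and $z_2=1$, and place the outgoing operator at infinity. Up to normalization, the moduli integrand of \cite{natsuume} is then
\begin{equation}
\Omega=\int du\,dv\;e^{u-v}h(v)
\int\prod_{i=1}^N\frac{dm_i}{2\pi i}\,\hat f_i(m_i)\,e^{v-m_iu}
\prod_{i<j}|z_i-z_j|^{-2(m_i+m_j)} .
\end{equation}
At real frequencies the last factor has nonintegrable singularities $|z_i-z_j|^{-4}$. The moduli integral must therefore be done last:
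\begin{equation}
\A_N=\int\prod_{i=3}^N\frac{d^2z_i}{\pi}\;\Omega ,\qquad d^2z=d\,{\rm Re}z\;d\,{\rm Im}z .
\label{def}
\end{equation}

Let $P(z)=\prod_i(z-z_i)$. The Koba-Nielsen factor equals $\prod_i|P'(z_i)|^{-2m_i}$, so each $m_i$ integral only shifts the argument of one packet:
\begin{equation}
\Omega=H_N\int_0^\infty\frac{dx}{x^2}\prod_{i=1}^N x_iF_i(x_i),
\qquad x_i=\frac{x}{|P'(z_i)|^2}.
\label{omega}
\end{equation}
Wick's theorem gives this expression directly, since $u$ has no contraction with itself. We use it for all packets.

Now write $x=|\lambda|^2$ with $\lambda$ complex, and introduce the residues of $\lambda\,dz/P(z)$,
\begin{equation}
w_i=\frac{\lambda}{P'(z_i)} .
\end{equation}
Then $x_i=|w_i|^2$, and
\begin{equation}
\A_N=H_N\int\frac{d^2\lambda}{\pi}\prod_{i=3}^N\frac{d^2z_i}{\pi}\,
\Big|\lambda^{-2}\prod_{i=1}^Nw_i\Big|^2\prod_{i=1}^NF_i(|w_i|^2).
\label{lam}
\end{equation}
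Expanding $\lambda/P(z)=\sum_iw_i/(z-z_i)$ at infinity gives
\begin{equation}
\sum_{i=1}^Nw_iz_i^k=\lambda\,\delta_{k,N-1},\qquad k=0,\dots,N-1 .
\label{mom}
\end{equation}
In particular, the $w_i$ are the sides of a closed polygon. We change variables from $(\lambda,z_3,\dots,z_N)$ to $(w_2,\dots,w_N)$. For this we need the Jacobian and the degree of the map.

To find the Jacobian, differentiate (\ref{mom}) for $k=1,\dots,N-1$:
\begin{equation}
\sum_{i=2}^Nz_i^k\,dw_i=\delta_{k,N-1}\,d\lambda-k\sum_{i=3}^Nw_iz_i^{k-1}dz_i .
\end{equation}
The wedge product of these $N-1$ equations is
\begin{multline}
\Delta(z_1,\dots,z_N)\,dw_2\cdots dw_N\\
=\pm(N-2)!\,\Delta(z_3,\dots,z_N)\Big(\prod_{i=3}^Nw_i\Big)\,d\lambda\,dz_3\cdots dz_N ,
\end{multline}
where $\Delta$ is the Vandermonde determinant. Since $z_2-z_1=1$, the ratio of the two determinants is $\pm P'(z_1)P'(z_2)=\pm\lambda^2/(w_1w_2)$. Hence
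\begin{equation}
dw_2\cdots dw_N=\pm(N-2)!\;\lambda^{-2}\Big(\prod_{i=1}^Nw_i\Big)\,d\lambda\,dz_3\cdots dz_N .
\label{jac}
\end{equation}
Up to the constant, this is the measure that appears in (\ref{lam}).

The degree is $(N-2)!$. This is a special case of \cite[Theorem 1.2]{gt}, and we include a short proof. Fix $w$ with $\sum w_i=0$ and with no vanishing proper partial sum; this excludes only a set of measure zero. With $z_1=0$, the equations (\ref{mom}) for $k=1,\dots,N-2$ define hypersurfaces of degrees $1,\dots,N-2$ in the projective space with coordinates $(z_2:\dots:z_N)$.

Suppose that at a common point the numbers $z_1,\dots,z_N$ took only $q$ distinct values, with $2\le q\le N-1$. The equations for $k=0,\dots,q-1$ would form a nonsingular Vandermonde system for the $q$ corresponding partial sums of $w$. These sums would all vanish, contrary to assumption. So the $z_i$ are distinct, and we may set $z_2=1$.

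In that chart the Jacobian of the equations is $(N-2)!\,\Delta(z_3,\dots,z_N)\prod_{i\ge3}w_i$, which is nonzero. All intersections are therefore simple, and B\'ezout's theorem gives exactly $(N-2)!$ of them. At each one, $\sum_iw_i/(z-z_i)$ is $O(z^{-N})$ at infinity. It thus equals $\lambda/P(z)$ for a unique $\lambda\ne0$, which proves the claim.

The change of variables contributes the degree divided by the square of the constant in (\ref{jac}). We arrive at
\begin{equation}
\A_N=\frac{H_N}{(N-2)!}\int\prod_{i=2}^N\frac{d^2w_i}{\pi}\prod_{i=1}^NF_i(|w_i|^2),
\qquad w_1=-\sum_{i=2}^Nw_i .
\label{polygon}
\end{equation}
The same steps apply with $|F_i|$ in place of $F_i$. The Schwarz inequality in $w_2$ then bounds the polygon integral by $\|F_1\|_2\|F_2\|_2\prod_{i\ge3}\|F_i\|_1$. Thus {\it the zero mode and moduli integrals converge absolutely for every $N$ and all packets.}

The integral (\ref{polygon}) is a convolution in the plane, evaluated at the origin. The Fourier transform of a radial function is
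\begin{equation}
\int\frac{d^2w}{\pi}\,e^{2i\,{\rm Re}(\bar pw)}F(|w|^2)
=\int_0^\infty dx\,J_0(2\sqrt{sx})\,F(x)\equiv\Hk F(s),\qquad s=|p|^2 .
\label{hankel}
\end{equation}
The Hankel transform $\Hk$ is unitary on $L^2(0,\infty)$ and is its own inverse. The function $y=\Hk F$ is continuous, with
\begin{equation}
|y|\le\|F\|_1,\qquad\|y\|_2=\|F\|_2 .
\label{ybound}
\end{equation}
The convolution theorem now gives our main formula,
\begin{equation}
\A_N=\frac{1}{(N-2)!}\int dv\,e^{(N-1)v}h(v)\int_0^\infty ds\prod_{i=1}^Ny_i(s),
\qquad y_i=\Hk F_i .
\label{main}
\end{equation}

Let us compare this with the formal amplitude. Put $\gamma(m)=\Gamma(m)/\Gamma(1-m)$. The standard integral
\begin{equation}
\int_0^\infty dx\,x^{m-1}J_0(2\sqrt{sx})=\gamma(m)\,s^{-m}
\label{mellin}
\end{equation}
converges absolutely for $0<{\rm Re}\,m<1/4$. If $f$ and all its derivatives fall faster than exponentials, then $\hat f$ is entire and decreases rapidly on vertical lines. It follows that $y(s)=\int\frac{dm}{2\pi i}\hat f(m)\gamma(m)s^{-m}$ on any line ${\rm Re}\,m>0$. Fourier inversion in $\ln s$ turns (\ref{main}) into
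\begin{equation}
\A_N=H_N\int_{{\rm Re}\,m_i=1/N}\;\prod_{i=2}^N\frac{dm_i}{2\pi i}\;
\frac{\prod_{i=1}^N\hat f_i(m_i)\gamma(m_i)}{(N-2)!},
\qquad\sum_{i=1}^Nm_i=1 .
\end{equation}
The kernel $\prod\gamma(m_i)/(N-2)!$ is the formal amplitude of \cite{polyakov,dfk}. The formal scheme is therefore justified at every multiplicity, and the contours on which it holds are determined.

It remains to fix the normalization. As usual, tree amplitudes with one outgoing leg are the Taylor coefficients of the classical reflected wave. We define $R_N$, vanishing at $v=-\infty$, by
\begin{equation}
\int dv\,h\,\partial_vR_N=\frac{c_N}{N!}\,\A_N(f,\dots,f;h).
\end{equation}
The constants have the form $c_N=\alpha\beta^N$, since they come from the normalization of the sphere and of the vertex operators. By (\ref{main}),
\begin{equation}
R_N=\frac{c_N\,\xi^{N-1}}{N!\,(N-1)!}\int_0^\infty ds\,y^N .
\label{RN}
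\end{equation}
We scale the field so that $R_2$ agrees with (\ref{toy2}), which sets $c_2=-1$.

As in \cite{natsuume}, the other constant is fixed by factorization on the tachyon. Let $f_1$ and $f_2$ be smooth with compact support, and delay $f_2$ by a time $\tau$. This replaces $y_2(s)$ by $e^{-\tau}y_2(e^{-\tau}s)$. Plancherel's theorem for the gradient in the $w$ plane gives
\begin{equation}
\int du\,(\partial_uf)^2=\int dx\,x\,F'(x)^2=\int ds\,s\,y(s)^2 .
\label{energy}
\end{equation}
Expanding $J_0$ in $y_2$ and using (\ref{energy}), we find for the $f_1^2f_2$ part of $R_3$
\begin{equation}
\frac{c_3\xi^2}{4}\Big[e^{-\tau}\!\int\! dx\,F_2\int\! dx\,F_1^2
-e^{-2\tau}\!\int\! dx\,xF_2\int\! du\,(\partial_uf_1)^2+O(e^{-3\tau})\Big].
\label{exch}
\end{equation}
The first term must be the tachyon exchange (\ref{toy3}). Hence $c_3=1$, and $c_N=(-1)^{N-1}$.

No freedom is left, so the second term is a check. It describes scattering off the gravitational field of the first packet. It agrees with eq.~(34) of \cite{np}, whose field is $-S/\sqrt2$.

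\section{Summation and Unitarity}

From (\ref{RN}) and (\ref{ybound}),
\begin{equation}
|R_N|\le\frac{\xi^{N-1}}{N!\,(N-1)!}\,\|F\|_2^2\,\|F\|_1^{N-2}.
\end{equation}
So {\it the reflected wave $R=\sum_{N\ge2}R_N$ is an entire function of $e^v$ for every packet, however large.} The same bound allows us to sum under the integral:
\begin{equation}
R=\int_0^\infty ds\int_0^{y(s)}dr\sum_{k\ge1}\frac{(-\xi r)^k}{k!^2}.
\end{equation}
For $r>0$, let $D_\pm(r)$ be the Lebesgue measure of the set of $s$ on which $\pm y(s)>r$. Exchanging the two integrals, we obtain
\begin{equation}
R=\int_0^\infty dr\,D_+(r)\big[J_0(2\sqrt{\xi r})-1\big]
-\int_0^\infty dr\,D_-(r)\big[I_0(2\sqrt{\xi r})-1\big].
\label{sum}
\end{equation}
This is the complete tree-level reflected wave. It depends on $y$ only through the distribution of its values.

For the rest of this section the packet is {\it smooth}, by which we mean that $F(|w|^2)$ is a Schwartz function on the plane. We also assume $y\ge0$ and write $D=D_+$. Then $f(+\infty)=F(0)=\int y\,ds=\int D\,dr$. The whole field at $u=+\infty$ is therefore
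\begin{equation}
G(\xi)\equiv f(+\infty)+R=\Hk D(\xi).
\label{map}
\end{equation}
Scattering consists of a Hankel transform, passage to the distribution function, and a second Hankel transform.

We first compare the energies $E_{in}=\int du\,(\partial_uf)^2$ and $E_{out}=\int dv\,(\partial_vG)^2$. The function $D$ has bounded support, and it grows more slowly than any inverse power as $r\to0$. Hence (\ref{energy}) applies to $G$ as well as to $F$, and
\begin{equation}
E_{in}=\int_0^\infty dr\,2r\int_{\{y>r\}}s\,ds\;\ge\;\int_0^\infty dr\,r\,D(r)^2=E_{out}.
\label{ineq}
\end{equation}
The inequality holds because, among sets of measure $D$, the integral of $s$ is smallest on $[0,D]$.

If $y$ is nonincreasing, every level set is such an interval and equality holds. Otherwise there are $s'<s''$ with $y(s')<y(s'')$. For every $r$ between these two values, the level set contains a neighborhood of $s''$ and misses a neighborhood of $s'$. The inequality is then strict. Thus {\it $E_{out}\le E_{in}$, with equality if and only if $y$ is nonincreasing.}

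Suppose now that $y'<0$ for all $s>0$. Then $D$ is the inverse function of $y$. Applying the operations in (\ref{map}) to $G$ returns $F$, so the incoming wave can be recovered from the outgoing one.

Tree-level unitarity requires in addition that the map be canonical. For $\eta\in C_c^\infty(0,\infty)$, the identity $\partial_xJ_0(2\sqrt{sx})=-\int_0^sds'J_0(2\sqrt{s'x})$ gives $(\Hk\eta)'=-\Hk\big[\int_s^\infty\eta\big]$. By Parseval's theorem,
\begin{equation}
\int_0^\infty dx\,\big[\Hk\eta_1(\Hk\eta_2)'-\Hk\eta_2(\Hk\eta_1)'\big]
=-\iint ds\,ds'\,\sgn(s'-s)\,\eta_1(s)\eta_2(s').
\end{equation}
Take two variations $\delta_1y,\delta_2y\in C_c^\infty(0,\infty)$. Since $x$ decreases with $u$ while $\xi$ increases with $v$, the incoming and outgoing symplectic forms are
\begin{align}
\int du\,(\delta_1f\,\partial_u\delta_2f-\delta_2f\,\partial_u\delta_1f)
&=\iint ds\,ds'\,\sgn(s'-s)\,\delta_1y(s)\,\delta_2y(s'),\\
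\int dv\,(\delta_1G\,\partial_v\delta_2G-\delta_2G\,\partial_v\delta_1G)
&=-\iint dr\,dr'\,\sgn(r'-r)\,\delta_1D(r)\,\delta_2D(r').
\end{align}
At $r=y(s)$ we have $\delta D(r)=\delta y(s)/|y'(s)|$ and $\sgn(r'-r)=-\sgn(s'-s)$. The two forms are therefore equal. This establishes {\it tree-level unitarity, to all orders in the packet, at every smooth packet with $y'<0$.}

The Liouville wall can be realized by a packet of this kind. Choose $\mu>0$ and $0<s_0<s_1$, and define $y_0$ by
\begin{equation}
s\,y_0(s)=\mu\,\chi_0(s/s_0)\,\chi_1(s/s_1).
\end{equation}
Here $\chi_0(s)=1$ for $s\ge1$, and $\chi_0(s)/s$ is smooth and positive on $[0,\infty)$ with negative derivative. The function $\chi_1$ is a positive, nonincreasing Schwartz function equal to 1 on $[0,1]$. Then $y_0'<0$, and $y_0=\mu/s$ on $[s_0,s_1]$. The corresponding packet $f_0$ has slope
\begin{equation}
\partial_uf_0=\Hk[(sy_0)'](x)=\mu\,\Hk[\chi_0'](s_0x)+\mu\,\Hk[\chi_1'](s_1x).
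\end{equation}
This tends to $\mu$ as $s_0\to0$ and $s_1\to\infty$. So $f_0$ is a cut-off version of the incoming half of the Liouville background $S\simeq\mu(u-v)=-2\mu\phi$.

Add a probe $\delta f$ with $\delta y=\psi(s)/s$, where $\psi\in C_c^\infty(s_0,s_1)$ satisfies $|\psi|<\mu$ and $s\psi'<\mu+\psi$. The total $y$ still has $y'<0$. The resulting finite change of the outgoing wave is $\delta G=\Hk\,\delta D$, with $\delta D\in C_c^\infty(0,\infty)$. For real $\omega$ define
\begin{equation}
a(\omega)=\int du\,e^{i\omega u}\partial_u\delta f,\qquad
b(\omega)=\int dv\,e^{i\omega v}\partial_v\delta G,\qquad
\ell(\omega)=\frac{\Gamma(1+i\omega)}{\Gamma(1-i\omega)} .
\end{equation}
For $\eta\in C_c^\infty(0,\infty)$, integrate $x^m(\Hk\eta)'$ by parts, use (\ref{mellin}), and let $m\to i\omega$. This gives
\begin{equation}
\int_0^\infty dx\,x^{i\omega}(\Hk\eta)'(x)=-\ell(\omega)\int_0^\infty ds\,s^{-i\omega}\eta(s).
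\end{equation}
Taking $\eta=\delta y$ with frequency $-\omega$, we find $\int\frac{ds}{s}s^{i\omega}\psi=\ell(\omega)a(\omega)$. Taking $\eta=\delta D$, we find
\begin{align}
b(\omega)&=-\ell(\omega)\int ds\int_{y_0(s)}^{y(s)}dr\,r^{-i\omega}\nonumber\\
&=-\ell(\omega)\int\frac{ds}{s}\,s^{i\omega}\,
\frac{(\mu+\psi)^{1-i\omega}-\mu^{1-i\omega}}{1-i\omega}.
\end{align}
The expansion in $\psi$ converges uniformly, and yields
\begin{equation}
b(\omega)=-\ell(\omega)\sum_{N\ge1}\frac{\partial_\mu^{N-1}\mu^{-i\omega}}{N!}
\int\prod_{i=1}^N\frac{d\omega_i}{2\pi}\,\ell(\omega_i)a(\omega_i)\;
2\pi\delta\Big(\omega-\sum_i\omega_i\Big).
\label{c1}
\end{equation}
The cutoffs have dropped out exactly.

The kernels in (\ref{c1}) are the $N\to1$ tree amplitudes of the $c=1$ string, leg factors included \cite{dfk,mp,np}, up to conventions for the normalization and the sign of $\omega$. Here each of them is an absolutely convergent sum, over the number of insertions of $f_0$, of the absolutely convergent integrals (\ref{def}). We have used neither the matrix model nor a continuation in the number of insertions.

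\section{Late Time Divergence and Comment}

Although every amplitude is finite and the series converges at every $v$, the sum need not stay bounded.

Let $f$ be any packet for which $y$ is negative somewhere, and put $r_*=\sup_s(-y(s))>0$. We have $\int dr\,rD_\pm\le\frac12\|F\|_2^2$. For $z\ge0$ we also have
\begin{equation}
|J_0(2\sqrt z)-1|\le z,\qquad 0\le I_0(2\sqrt z)-1\le z\,e^{2\sqrt z}.
\end{equation}
The first integral in (\ref{sum}) is therefore $O(\xi)$, and the second is at most $\frac12\|F\|_2^2\,\xi\,e^{2\sqrt{\xi r_*}}$. For any $0<r_1<r_2<r_*$, the second integral is at least
\begin{equation}
(r_2-r_1)\,D_-(r_2)\,\big[I_0(2\sqrt{\xi r_1})-1\big].
\end{equation}
Here $D_-(r_2)>0$ because $y$ is continuous. Since $\ln I_0(z)\sim z$ at large $z$, it follows that $R\to-\infty$ and
\begin{equation}
\lim_{v\to\infty}e^{-v/2}\ln|R(v)|=2\sqrt{r_*}\,.
\label{growth}
\end{equation}
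In particular $E_{out}$ is infinite. Together with (\ref{ineq}), this shows that a smooth packet conserves energy if and only if $y$ is nonincreasing.

Localized packets cannot escape this growth. For such a packet,
\begin{equation}
\int_0^\infty ds\,e^{-\epsilon s}y(s)=\int_0^\infty\frac{dx}{\epsilon}\,e^{-x/\epsilon}F(x)
\;\longrightarrow\;f(+\infty)=0\qquad(\epsilon\to0).
\end{equation}
If $y$ were nonnegative, monotone convergence would force $y=0$. Thus {\it every nonzero localized packet produces a reflected wave that grows as in (\ref{growth}).} The obstruction to the wave packet scheme lies in the late time behavior of the sum, and is invisible at any fixed number of legs. It is absent precisely when $y\ge0$, which for a nonzero packet requires a step, $f(+\infty)>0$.

These results have a natural reading in the matrix model, although we have not relied on it. The variables $s$ and $r$ play the role of light-cone coordinates on the fermion phase space \cite{akk}, and the graph of $y$ is the Fermi surface. The integrals $\int y^Nds$ are then the charges of \cite{pol94}, and (\ref{map}) has the form of the Bessel transform of the phase space density proposed in \cite{dmw}. A nonmonotone $y$ corresponds to a fold in the outgoing surface \cite{dm}. A negative $y$ corresponds to a pulse that crosses the barrier, the case for which \cite{pol94} found the usual completions of the matrix model to be inconsistent. Equations (\ref{ineq}) and (\ref{growth}) state what the world-sheet series itself gives in these two situations.

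We close with the limits of the calculation. It is confined to the sphere, and to amplitudes with exactly one leg of opposite chirality, which are the ones that determine the classical reflected wave. If all legs have the same chirality, one zero mode integral is that of a pure exponential and no packet makes it converge. Amplitudes with at least two legs of each chirality were argued in \cite{dfk} to vanish by analytic continuation, and we have not treated them. Finally, (\ref{c1}) is a statement about a wall built from packets in the free theory. It does not evaluate the moduli integrals of Liouville correlators studied in \cite{bry,cwyz}.

\begin{thebibliography}{99}
\bibitem{myers} R. C. Myers, Phys. Lett. B199 (1987) 371.
\bibitem{natsuume} M. Natsuume, ``Zero mode divergence problem in string theory,'' hep-th/9401013.
\bibitem{polyakov} A. M. Polyakov, Mod. Phys. Lett. A6 (1991) 635.
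\bibitem{dfk} P. Di Francesco and D. Kutasov, Nucl. Phys. B375 (1992) 119, hep-th/9109005.
\bibitem{np} M. Natsuume and J. Polchinski, Nucl. Phys. B424 (1994) 137, hep-th/9402156.
\bibitem{pol94} J. Polchinski, ``On the nonperturbative consistency of $d=2$ string theory,'' hep-th/9409168.
\bibitem{dmw} A. Dhar, G. Mandal and S. R. Wadia, ``String beta function equations from $c=1$ matrix model,'' hep-th/9503172.
\bibitem{kms} J. L. Karczmarek, J. Maldacena and A. Strominger, ``Black hole non-formation in the matrix model,'' hep-th/0411174.
\bibitem{dst} M. Dodelson, E. Silverstein and G. Torroba, ``Varying dilaton as a tracer of classical string interactions,'' arXiv:1704.02625.
\bibitem{pol91} J. Polchinski, Nucl. Phys. B362 (1991) 125.
\bibitem{mp} G. Moore and R. Plesser, Phys. Rev. D46 (1992) 1730, hep-th/9203060.
\bibitem{cer} S. Collier, L. Eberhardt and V. A. Rodriguez, ``$c=1$ strings as a matrix integral,'' arXiv:2604.06301.
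\bibitem{bry} B. Balthazar, V. A. Rodriguez and X. Yin, ``The $c=1$ string theory S-matrix revisited,'' arXiv:1705.07151.
\bibitem{cwyz} S. Christian, Y. Wang, X. Yin and Y. Zhang, ``A sojourn through $c=1$ string theory,'' arXiv:2611.03792.
\bibitem{gt} Q. Gendron and G. Tahar, ``Isoresidual fibration and resonance arrangements,'' arXiv:2007.14872.
\bibitem{akk} S. Alexandrov, V. Kazakov and I. Kostov, ``Time-dependent backgrounds of 2D string theory,'' hep-th/0205079.
\bibitem{dm} S. R. Das and S. D. Mathur, ``Folds, bosonization and non-triviality of the classical limit of 2D string theory,'' hep-th/9507141.
\end{thebibliography}

\end{document}
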